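\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\lmink}{\mathop{\underline{\mathcal M}}\nolimits}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Waist of balls via Gaussian barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 52A40, 53C23}

\begin{document}

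\begin{abstract}
We give a short proof of the theorem of Akopyan and Karasev on the waist of spherical and hyperbolic balls, for all continuous maps to manifolds and for the lower Minkowski content. No earlier waist theorem is used. The same argument confirms their conjecture on the lower Minkowski content in $\mathrm{CAT}(\kappa)$ manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Every continuous map from the round sphere $\mathbb S^n$ to a manifold of dimension $n-k$, $k>0$, has a fiber whose $t$-neighborhood, for every $t$, has at least the volume of the $t$-neighborhood of an equator $\mathbb S^k$. This is the waist theorem of Gromov and Memarian~\cite{grom2003,mem2009}, extended from Euclidean targets to manifolds by Karasev and Volovikov~\cite{karvol2013}.

In other spaces one often keeps only the leading term as $t\to+0$. For a subset $F$ of an $n$-dimensional Riemannian manifold this term is measured by the \emph{lower Minkowski content}
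\[
\lmink_k F=\liminf_{t\to+0}\frac{\vol\nu_t(F)}{v_{n-k}t^{n-k}}.
\]
Here $\nu_t$ stands for the $t$-neighborhood and $v_m$ for the volume of the unit ball of $\mathbb R^m$.

Klartag~\cite{klartag2016} found the sharp bound of this kind for the cube by transporting a Gaussian measure to it. Akopyan and Karasev~\cite{ak2017} did the same for the Euclidean ball by projecting a sphere onto it. In~\cite[Theorem~1.1]{ak2020}, answering a question of Gromov, they treated spherical and hyperbolic balls. We reprove that theorem, stating it for the three geometries at once.

\begin{theorem}
\label{theorem:main}
Let $B$ be an open or closed ball of radius $R$ in $\mathbb S^n$, $\mathbb R^n$, or $\mathbb H^n$, with $R\le\pi$ in the spherical case. Let $0<k\le n$, and let $V$ be the volume of a ball of radius $R$ in $\mathbb S^k$, $\mathbb R^k$, or $\mathbb H^k$ respectively. Then every continuous map $f:B\to Y$ to an $(n-k)$-dimensional topological manifold has a fiber with
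\[
\lmink_k f^{-1}(y)\ge V.
\]
\end{theorem}

The proof in~\cite{ak2020} maps the punctured sphere radially onto $B$, as suggested by Gromov~\cite[pp.~477--478]{grom2010}. Zhu~\cite{zhu2022} later used such maps for sweepouts by cycles. For merely continuous $f$ there is an obstacle: the radial map changes the scale differently at different points, and the Minkowski content is not additive. For this reason Akopyan and Karasev go inside the Gromov--Memarian proof, which cuts the sphere into thin convex \emph{pancakes}, and adapt it to a puncture and to a new metric. Their argument thus rests on the concavity theory of limit measures on the sphere, on infinite partitions, and on a continuous choice of approximate points of maximal density in the pancakes.

We keep the pancakes and the radial map, but we cut the Gaussian space $\mathbb R^{n+1}$ and take the \emph{barycenter} of a pancake as its center. Its continuity is evident, and Jensen's inequality shows that its small neighborhoods carry enough measure, uniformly over all convex bodies. This one estimate replaces the three ingredients just listed and also takes care of the puncture. The only outside results we need are Pr\'ekopa's theorem and the basic properties of intersection numbers modulo~$2$.

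Two earlier choices of centers should be mentioned. In~\cite{ak-gauss} the Gaussian waist theorem is simplified by defining the centers through Caffarelli's contraction theorem. The partition lemma \cite[Lemma~5.1]{karvol2013} is phrased with centers of mass, but the measure estimates there are left to~\cite{mem2009}, where points of maximal density are used.

\subsection{Manifolds with curvature bounded above}

The estimate at the barycenter holds for ellipsoids as well as for balls, and this gives the following extension.

\begin{theorem}
\label{theorem:cat}
Let $M$ be a complete $n$-dimensional Riemannian manifold of sectional curvature at most $\kappa$, and let $B'\subset M$ be the ball of radius $R$ about a point $p$. Assume that $R$ is at most the injectivity radius at $p$, and that $R\le\pi/\sqrt\kappa$ if $\kappa>0$. Then, for $0<k\le n$, every continuous map from $B'$ to an $(n-k)$-dimensional manifold has a fiber $F$ with $\lmink_k F$ at least the volume of the $k$-dimensional ball of radius $R$ and constant curvature $\kappa$.
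\end{theorem}

A complete Riemannian manifold that is $\CAT(\kappa)$, in the sense of triangle comparison, has curvature at most $\kappa$ and injectivity radius at least $\pi/\sqrt\kappa$ (infinite if $\kappa\le0$), see~\cite[II.1.4 and II.1A.6]{bh1999}. So the theorem applies to it, and the choice $\kappa=1$, $R=\pi$ gives:

\begin{corollary}
\label{corollary:cat}
Every continuous map from a complete $n$-dimensional $\CAT(1)$ Riemannian manifold to an $(n-k)$-dimensional manifold, $k>0$, has a fiber $F$ with $\lmink_k F\ge\vol_k\mathbb S^k$.
\end{corollary}

For $\CAT(\kappa)$ manifolds both statements were proved in \cite[Theorem~1.2 and Corollary~1.3]{ak2020} with the upper Minkowski content, and conjectured there with the lower one.

\subsection{Plan of the paper}

Section~\ref{section:radial} fixes the notation and maps the Gaussian space to the ball. Section~\ref{section:barycenter} contains the estimate at the barycenter, and Section~\ref{section:pancakes} constructs the partitions. These three sections are independent of each other apart from notation. They are combined in Section~\ref{section:proofs}.

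\section{Notation and the radial map}
\label{section:radial}

Put $m=n-k$. If $m=0$, then $f$ is constant and Theorem~\ref{theorem:main} is trivial, so let $1\le m<n$. We may assume that $B$ is open, since restricting $f$ only shrinks its fibers. We may also assume that $Y$ has no boundary, by passing to its double.

Let $\gamma$ be the probability measure on $\mathbb R^{n+1}$ with density $e^{-\pi|x|^2}$. A \emph{convex body} is a compact convex set with nonempty interior. The \emph{barycenter} of a convex body $P\subset\mathbb R^{n+1}$ is
\[
c_P=\frac1{\gamma(P)}\int_P x\,d\gamma(x).
\]
We write $\pr_T$ for the orthogonal projection onto a linear subspace $T$, and $Z$ for the last coordinate axis of $\mathbb R^{n+1}$.

The map in the next lemma is $x\mapsto x/|x|$ followed by the radial map of~\cite{grom2010,ak2020}, which we write in polar coordinates, as in~\cite{zhu2022}.

\begin{lemma}
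\label{lemma:radial}
There are a smooth map $\Phi:\mathbb R^{n+1}\setminus Z\to B$ and a positive continuous function $L$ on $\mathbb R^{n+1}\setminus Z$ such that $\|D\Phi\|\le L$ and, with $J=L^m$,
\begin{equation}
\label{eq:push}
\vol A=V\int_{\Phi^{-1}(A)}J\,d\gamma\qquad\text{for every Borel set }A\subseteq B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sn r$ be $\sin r$, $r$, or $\sinh r$, so that the metric of $B$ is $dr^2+\sn^2r\,d\omega^2$ in polar coordinates $(r,\omega)\in(0,R)\times\mathbb S^{n-1}$. Put $a=V/\vol_k\mathbb S^k$. The equation
\[
\int_0^{r}\sn^{k-1}s\,ds=a\int_0^\theta\sin^{k-1}s\,ds
\]
defines a diffeomorphism $r=r(\theta)$ from $(0,\pi)$ to $(0,R)$, with $r'\sn^{k-1}r=a\sin^{k-1}\theta$. Write a point outside $Z$ as $x=(\rho\sin\theta\cdot\omega,\ \rho\cos\theta)$ with $\rho=|x|$, and set
\[
\Phi(x)=(r(\theta),\omega),\qquad L(x)=\frac{\sn r(\theta)}{\rho\sin\theta}.
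\]

The derivative $D\Phi$ kills the $\rho$-direction, stretches the $\omega$-directions by $L$, and stretches the $\theta$-direction by $r'/\rho=L\cdot a\sin^k\theta/\sn^kr$, preserving orthogonality. So $\|D\Phi\|\le L$ amounts to $a\sin^k\theta\le\sn^kr$. Both sides vanish at $\theta=0$, and
\[
\frac{d}{d\theta}\left(\sn^kr-a\sin^k\theta\right)=ka\sin^{k-1}\theta\,(\sn'r-\cos\theta)\ge0.
\]
Indeed, $\sn'\ge1$ in $\mathbb R^n$ and $\mathbb H^n$, while in $\mathbb S^n$ we have $a\le1$, hence $r\le\theta$ and $\cos r\ge\cos\theta$.

Finally, $dx=\rho^n\sin^{n-1}\theta\,d\rho\,d\theta\,d\omega$ gives
\[
J\,d\gamma=e^{-\pi\rho^2}\rho^k\,d\rho\cdot\sn^mr\,\sin^{k-1}\theta\,d\theta\,d\omega
=e^{-\pi\rho^2}\rho^k\,d\rho\cdot\frac1a\sn^{n-1}r\,dr\,d\omega,
\]
and \eqref{eq:push} follows from $\int_0^\infty e^{-\pi\rho^2}\rho^k\,d\rho=1/\vol_k\mathbb S^k$.
\end{proof}

\section{Gaussian measure near the barycenter}
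\label{section:barycenter}

Pr\'ekopa's theorem~\cite{prekopa1973} says that if $G(x,z)\ge0$ is log-concave on a product of two Euclidean spaces, then $z\mapsto\int G(x,z)\,dx$ is log-concave. We combine it with Jensen's inequality at the barycenter. This device comes from the work of Spingarn~\cite{spingarn1993} and of Milman and Pajor~\cite{mp2000} on sections of convex bodies, and the next lemma is a variant of their inequalities. A related and much deeper correlation inequality is due to Nakamura and Tsuji~\cite{nt2025}; we do not use it.

\begin{lemma}
\label{lemma:barycenter}
Let $P\subset\mathbb R^{n+1}$ be a convex body and $T$ an $m$-dimensional linear subspace. Let $E=-E$ be a convex body in $T$ lying within distance $s$ of the origin. Then the set
\[
P[E]=\{x\in P:\pr_T(x-c_P)\in E\}
\]
satisfies
\[
\gamma(P[E])\ge e^{-\pi s}(1+s)^{-m/2}\cdot\vol_m E\cdot\gamma(P).
\]
\end{lemma}

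\begin{proof}
Let $\psi$ be the probability density on $T$ that is proportional to $e^{-\pi|z|^2/s}$ on $E$ and vanishes elsewhere. It is even, and $\psi\le e^{\pi s}/\vol_mE$. The function
\[
w(z)=\frac1{\gamma(P)}\int_P\psi\bigl(z-\pr_T(x-c_P)\bigr)\,d\gamma(x),\qquad z\in T,
\]
is a bounded and compactly supported probability density. It has mean zero, being the convolution of two distributions of mean zero. Since
\[
w(0)\le\frac{e^{\pi s}}{\vol_mE}\cdot\frac{\gamma(P[E])}{\gamma(P)},
\]
it suffices to prove that $w(0)\ge\phi(0)$, where $\phi(z)=(1+s)^{-m/2}e^{-\pi|z|^2/(1+s)}$ is a Gaussian probability density on $T$.

Up to a constant factor, $w(z)/\phi(z)$ is the integral over $x$ of $e^{-\pi Q(x,z)}$ times the indicator of the convex set $\{(x,z):x\in P,\ z-\pr_T(x-c_P)\in E\}$, where
\[
Q(x,z)=|x|^2+\frac{|z-\pr_T(x-c_P)|^2}{s}-\frac{|z|^2}{1+s}.
\]
The polynomial $Q$ is convex, because its quadratic part is nonnegative by the Cauchy--Schwarz inequality:
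\[
|z|^2\le\bigl(|x|+|z-\pr_Tx|\bigr)^2\le(1+s)\left(|x|^2+\frac{|z-\pr_Tx|^2}{s}\right).
\]
By Pr\'ekopa's theorem $\log(w/\phi)$ is concave. Jensen's inequality for the density $w$, followed by $\log\xi\ge1-1/\xi$, gives
\[
\log\frac{w(0)}{\phi(0)}\ge\int_{\{w>0\}}w\log\frac w\phi\ge\int_{\{w>0\}}(w-\phi)\ge0.\qedhere
\]
\end{proof}

\section{Partitions into pancakes}
\label{section:pancakes}

The two lemmas of this section are essentially due to Gromov~\cite{grom2003}; see also \cite{mem2009} and \cite[Theorem~2.1]{ak-gauss}. We include proofs to keep the argument self-contained. The first proof follows the homotopy argument of \cite[Sections~2 and~3]{klartag2016}, with a test map like that of \cite[Section~4]{ak-gauss}. As in~\cite{karvol2013}, a manifold target is handled by intersecting with the diagonal. Our maps are null-homotopic, so no computation in equivariant cohomology is needed.

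\subsection{A Borsuk--Ulam-type lemma}

A \emph{tree of height $\ell$} is a $2^\ell$-element subset of $(\mathbb S^m)^\ell$, defined recursively. The only tree of height $0$ consists of the empty sequence. A tree of height $\ell$ is a set
\[
(\{u\}\times\tau')\cup(\{-u\}\times\tau''),
\]
where $u\in\mathbb S^m$ and $\tau',\tau''$ are trees of height $\ell-1$. Thus a tree has $2^\ell-1$ branching nodes, each carrying a pair of vectors $\pm u$.

\begin{lemma}
\label{lemma:tree}
Every null-homotopic continuous map $g:(\mathbb S^m)^\ell\to Y$ to an $m$-dimensional manifold is constant on some tree of height $\ell$.
\end{lemma}

\begin{proof}
The trees form a closed manifold $X$ of dimension $m(2^\ell-1)$, finitely covered by $(\mathbb S^m)^{2^\ell-1}$. Let $W\to X$ be the bundle whose fiber over $\tau$ is the space of all maps $\tau\to Y$, a copy of $Y^{2^\ell}$. The constant maps form a submanifold $\Delta\cong X\times Y$, which is closed in $W$ and has codimension $\dim X$. We must show that the section $\tau\mapsto g|_\tau$ meets $\Delta$.

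Consider the intersection number modulo $2$ of this section with $\Delta$. It is the value on $[X]$ of the pullback of the class in $H^{\dim X}(W,W\setminus\Delta;\mathbb Z/2)$ Poincar\'e dual to $\Delta$, so it requires no smooth structure on $Y$. It vanishes if the section misses $\Delta$, and it depends only on the homotopy class of $g$. We may therefore compute it for the following map into a chart $\mathbb R^m\subseteq Y$:
\[
g_0(u_1,\dots,u_\ell)=\bar u_1+\dots+\bar u_\ell,
\]
where $\bar u\in\mathbb R^m$ consists of the first $m$ coordinates of $u\in\mathbb S^m$.

Suppose $g_0$ is constant on a tree. Comparing the two sequences that split at a node of the last level, we get $\bar u=0$ at that node. The same then follows at the preceding level, and so on up to the root. So the only such tree is $\{\pm e_{m+1}\}^\ell$. Near this tree the vectors $\bar u$, one for each node, are coordinates on $X$. In these coordinates the constancy of $g_0$ is a square system of homogeneous linear equations, which we have just seen to have only the zero solution. Hence the single intersection is transversal, and the intersection number is $1$.
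\end{proof}

\subsection{Making the parts thin}

Let $D_j\subset\mathbb R^{n+1}$ be the closed ball of radius $j$ about the origin. The parts of a partition are allowed to share boundary points.

\begin{lemma}
\label{lemma:pancakes}
Let $g:\mathbb R^{n+1}\to Y$ be a continuous map to an $m$-dimensional manifold, and let $j\ge1$. Then $D_j$ has a finite partition into convex bodies such that:
\begin{enumerate}
\item the point $g(c_P)$ is the same for all parts $P$;
\item each part $P$ lies within distance $1/j$ of $c_P+T_P$, for some $m$-dimensional linear subspace~$T_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the $(m+1)$-dimensional coordinate subspaces as $H_1,\dots,H_\ell$, repeating each of them $d$ times in a row, with $d$ to be chosen. Identify the unit sphere of each $H_i$ with $\mathbb S^m$. Given $b=(u_1,\dots,u_\ell)\in(\mathbb S^m)^\ell$, put
\[
P_0=D_j,\qquad P_i=P_{i-1}\cap\{x:\langle x,u_i\rangle\ge\alpha_i\},
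\]
where $\alpha_i$ is the unique number for which $\gamma(P_i)=\gamma(P_{i-1})/2$. By uniqueness and dominated convergence the $\alpha_i$ depend continuously on $b$, and so does the barycenter $c(b)$ of $P_\ell$. Replacing $u_i$ by $-u_i$ selects the other half of $P_{i-1}$. So when $b$ runs over a tree, the bodies $P_\ell$ partition $D_j$. The map $g\circ c$ factors through $\mathbb R^{n+1}$ and is therefore null-homotopic, and Lemma~\ref{lemma:tree} gives a partition satisfying~(1).

Suppose that (2) fails for some $P=P_\ell$. Starting from $x_0=c_P$, we can then choose $x_1,\dots,x_{m+1}\in P$, each at distance more than $1/j$ from the affine hull of the previous points. They span a simplex of volume at least $j^{-m-1}/(m+1)!$. By the Cauchy--Binet formula, its projection to some $(m+1)$-dimensional coordinate subspace $H$ retains at least the fraction $\binom{n+1}{m+1}^{-1/2}$ of this volume. The projected simplex lies in $D_j$, so its surface area is bounded, and hence its inradius is at least some $\eta=\eta(n,m,j)>0$. Let $q\in P$ be a point projecting to its incenter.

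Let $H=H_{i+1}=\dots=H_{i+d}$. The corresponding $d$ half-spaces contain $P$ and have normals in $H$, so they contain the whole $(n+1)$-dimensional ball of radius $\eta$ about $q$. Since $P_i$ is convex and has diameter at most $2j$, it follows that $P_{i+d}\supseteq q+\frac{\eta}{2j}(P_i-q)$. The density of $\gamma$ on $D_j$ lies between $e^{-\pi j^2}$ and $1$, so
\[
2^{-d}=\frac{\gamma(P_{i+d})}{\gamma(P_i)}\ge e^{-\pi j^2}\left(\frac\eta{2j}\right)^{n+1}.
\]
The right-hand side does not depend on $d$. Thus (2) holds once $d$ is large enough.
\end{proof}

\section{Proofs of the theorems}
\label{section:proofs}

\subsection{Proof of Theorem~\ref{theorem:main}}
\label{section:proof-main}

Take $\Phi$, $L$, and $J$ from Lemma~\ref{lemma:radial}. For $j=1,2,\dots$, multiply the polar radius of $\Phi(x)$ by $\min\{1,\,j\dist(x,Z)\}$, and send $Z$ to the center of $B$. This gives a continuous map $\Phi_j:\mathbb R^{n+1}\to B$ that agrees with $\Phi$ wherever $\dist(x,Z)\ge1/j$. Lemma~\ref{lemma:pancakes}, applied to $f\circ\Phi_j$, provides a partition $\mathcal P_j$ of $D_j$ and a point $y_j\in Y$ with $f(\Phi_j(c_P))=y_j$ for all $P\in\mathcal P_j$.

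\smallskip
\emph{Step 1: most barycenters stay in a compact set.}
For $0<\epsilon<1$ put
\[
K_\epsilon=\{x:|x|\le1/\epsilon,\ \dist(x,Z)\ge\epsilon\}.
\]
Let $j\ge1/\epsilon$, and call $P\in\mathcal P_j$ \emph{good} if $c_P\in K_\epsilon$. Good parts satisfy $f(\Phi(c_P))=y_j$. We claim that
\begin{equation}
\label{eq:good}
\sum_{P\text{ good}}\gamma(P)\ge1-C\epsilon,\qquad C=C(n,m).
\end{equation}
Since $|c_P|\,\gamma(P)\le\int_P|x|\,d\gamma$, the parts with $|c_P|>1/\epsilon$ and the complement of $D_j$ have total measure at most $\epsilon\int|x|\,d\gamma$. For a part with $\dist(c_P,Z)<\epsilon$, apply Lemma~\ref{lemma:barycenter} to the ball $E\subset T_P$ of radius $\epsilon$. The set $P[E]$ lies in $\nu_{3\epsilon}(Z)$, so summing over these parts gives
\[
e^{-\pi}2^{-m/2}v_m\epsilon^m\sum_{\dist(c_P,Z)<\epsilon}\gamma(P)\le\gamma(\nu_{3\epsilon}(Z))\le v_n(3\epsilon)^n.
\]
As $n-m\ge1$, this proves \eqref{eq:good}.

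\smallskip
\emph{Step 2: the choice of the fiber.}
Fix one $\epsilon_0$ with $C\epsilon_0<1$. By \eqref{eq:good}, the points $y_j$ with $j\ge1/\epsilon_0$ lie in the compact set $f(\Phi(K_{\epsilon_0}))$. From now on let $j$ run over a subsequence along which $y_j\to y$, and put $F=f^{-1}(y)$. For every fixed $\epsilon\le\epsilon_0$,
\begin{equation}
\label{eq:close}
\max_{P\in\mathcal P_j\text{ good}}\dist(\Phi(c_P),F)\to0\qquad\text{as }j\to\infty.
\end{equation}
Indeed, $K_\epsilon$ is compact, and any limit $c$ of good barycenters with $j\to\infty$ satisfies $f(\Phi(c))=y$.

\smallskip
\emph{Step 3: summation.}
Fix $\epsilon\le\epsilon_0$. For each small $t>0$ choose $j$ so large that $1/j\le t^2\le\epsilon$ and the maximum in \eqref{eq:close} is at most $t^2$. The symbols $O$ and $o$ below refer to $t\to+0$. They may depend on $\epsilon$, but they are uniform over the good parts, because $K_\epsilon$ is compact.

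For a good $P\in\mathcal P_j$, let $E_P\subset T_P$ be the ball of radius $t/L(c_P)$ about the origin. Then
\begin{equation}
\label{eq:shape}
|D\Phi(c_P)z|\le t\ \text{ for }z\in E_P,\qquad J(c_P)\vol_mE_P=v_mt^m,\qquad\diam E_P=O(t).
\end{equation}
If $x\in P[E_P]$, then $x-c_P$ is within $1/j\le t^2$ of $E_P$. So the segment $[c_P,x]$ has length $O(t)$, and for small $t$ it lies in $K_{\epsilon/2}$, where $\Phi$ is smooth and $J$ is continuous and positive. Hence $J(x)=(1+o(1))J(c_P)$, and the image of the segment under $\Phi$ has length at most $t+O(t^2)$. For small $t$ it follows that
\[
\Phi(P[E_P])\subseteq\nu_{(1+\epsilon)t}(F).
\]
The sets $P[E_P]$ overlap in measure zero. Using \eqref{eq:push}, then Lemma~\ref{lemma:barycenter} with $s=O(t)$, and finally \eqref{eq:shape} and \eqref{eq:good}, we get
\begin{align*}
\vol\nu_{(1+\epsilon)t}(F)&\ge V\sum_{P\text{ good}}\int_{P[E_P]}J\,d\gamma\\
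&\ge(1-o(1))\,V\sum_{P\text{ good}}J(c_P)\vol_mE_P\cdot\gamma(P)\\
&\ge(1-o(1))(1-C\epsilon)\,V\,v_mt^m.
\end{align*}
This holds for all small $t$, so $\lmink_kF\ge(1-C\epsilon)(1+\epsilon)^{-m}V$. The fiber $F$ does not depend on $\epsilon$, and letting $\epsilon\to0$ gives $\lmink_kF\ge V$. \qed

\subsection{Proof of Theorem~\ref{theorem:cat}}

Rescale so that $\kappa\in\{1,0,-1\}$, assume that $B'$ is open, and let $B$ be the open ball of radius $R$ about a point $o$ in the model space. Identify the tangent spaces at $o$ and $p$ isometrically. Then $h=\exp_p\circ\exp_o^{-1}:B\to B'$ is a diffeomorphism. By Rauch's comparison theorem~\cite[Chapter~1]{ce1975}, $Dh$ shortens no vector, that is, its singular values satisfy $\lambda_1\ge\dots\ge\lambda_n\ge1$. In particular $\vol B'\ge\vol B$, which settles the case $k=n$.

Let $k<n$. Apart from the continuous extensions $\Phi_j$, Section~\ref{section:proof-main} used only the following: $\Phi$ is smooth; $J$ is continuous and positive; the inequality ``$\ge$'' holds in \eqref{eq:push}; and there are symmetric convex bodies $E_P\subset T_P$ satisfying \eqref{eq:shape}. We check these properties for
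\[
\Phi'=h\circ\Phi,\qquad\Phi_j'=h\circ\Phi_j,\qquad J'=\lambda_1\cdots\lambda_m\,J,
\]
where the $\lambda_i$ are evaluated at $\Phi(x)$.

The first two are clear. Since $J'\le|\det Dh|\,J$, the change of variables formula and \eqref{eq:push} give
\[
\vol A\ge V\int_{(\Phi')^{-1}(A)}J'\,d\gamma\qquad\text{for every Borel set }A\subseteq B'.
\]
By the min-max principle, the $i$th largest singular value of $D\Phi'(c_P)|_{T_P}$ is at most $\lambda_iL(c_P)$. Let $E_P\subset T_P$ be the ellipsoid with semiaxes $t/(\lambda_iL(c_P))$, $i=1,\dots,m$, along the corresponding singular directions. It satisfies \eqref{eq:shape} for $\Phi'$ and $J'$. Hence some fiber has lower Minkowski content at least $V$. \qed

\begin{remark}
Lemma~\ref{lemma:barycenter} is sharp only in the limit $s\to+0$, which is all that the Minkowski content requires. Accordingly, for $R=\pi$ our argument recovers the Minkowski content form of the Gromov--Memarian theorem, but not its estimate for a fixed $t$.
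\end{remark}

\end{document}
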